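\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The optimal existence range for a nucleon model]{The optimal existence range for a stationary mean-field model for a nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $\sigma$--$\omega$ mean-field model for one nucleon in the nonrelativistic limit of nuclear physics. Esteban and Rota Nodari proved that the energy has a minimizer when the coupling constant $a$ exceeds a threshold $a_0$, which they located between $10.96$ and $48.06$. We show that $32<a_0<34.05$ and that a minimizer exists exactly when $a\ge a_0$. We then determine all the values of $a$ for which the model has a normalized solution, with no assumption on symmetry, sign or spin. They form an interval $[a_*,\infty)$ with $25<a_*\le32$, and a solution of least energy exists on all of it. The main step is to prove that for $a\le34.3$ every normalized solution is radial, has no zeros and has constant spin.
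\end{abstract}

\maketitle

\section{Introduction}

We study the energy of a single nucleon,
\begin{equation}\label{energy}
\mathcal E(\varphi)=\int_{\R^3}\frac{|\bm\sigma\cdot\nabla\varphi|^2}{(1-|\varphi|^2)_+}\,dx-\frac a2\int_{\R^3}|\varphi|^4\,dx .
\end{equation}
Here $a>0$, $\bm\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices, and $\varphi$ ranges over the set $X$ of functions in $L^2(\R^3,\C^2)$ for which the first integral is finite. The elements of $X$ belong to $H^1$ and satisfy $|\varphi|\le1$ a.e.\ \cite[Lemma 2.1]{ER13}. Ground states are the minimizers of
\begin{equation}\label{defI}
I=\inf\Big\{\mathcal E(\varphi)\,;\ \varphi\in X,\ \int_{\R^3}|\varphi|^2\,dx=1\Big\}.
\end{equation}
The associated Euler--Lagrange equation, with multiplier $b$, can be written as
\begin{equation}\label{system}
\left\{\begin{aligned}
&i\bm\sigma\cdot\nabla\chi+|\chi|^2\varphi-a|\varphi|^2\varphi+b\varphi=0,\\
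&-i\bm\sigma\cdot\nabla\varphi+(1-|\varphi|^2)\chi=0 .
\end{aligned}\right.
\end{equation}
This system was formally derived in \cite{ER12} from the relativistic $\sigma$--$\omega$ model. We call \emph{bound state} any $\varphi\in X$ with $\int|\varphi|^2=1$ which solves \eqref{system} for some $b\in\R$ and some $\chi\in H^1(\R^3,\C^2)$.

Esteban and Rota Nodari \cite[Theorem 1.1]{ER13} proved that $I<0$ if and only if $a$ exceeds a constant $a_0$, that $I$ is then attained, and that
\[
10.96<a_0<48.06 .
\]
Their result leaves open whether there are bound states for $a\le a_0$.

The subsequent work assumes that the spin has a fixed direction. For $\varphi=\sin\theta(\sqrt a\,x)\,e$, with $e\in\C^2$ a unit vector and $b=a\mu$, the system reduces to
\begin{equation}\label{scalar}
-\Delta\theta=\sin\theta\cos\theta\,(\sin^2\theta-\mu).
\end{equation}
This change of unknown is due to Lewin and Rota Nodari, and we shall use their result \cite[Theorem 2]{LR}, which builds on \cite{ER12}: \emph{for $0<\mu<1/2$, equation \eqref{scalar} has, up to translations, a unique solution $\Theta_\mu$ with values in $(0,\pi/2)$ which tends to $0$ at infinity. It is radial, decreasing and exponentially decaying, and the linearized operator is invertible on radial functions.} Setting $m(\mu)=\int_{\R^3}\sin^2\Theta_\mu$, one obtains the bound states
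\begin{equation}\label{sym}
\varphi(x)=\sin\Theta_\mu\big(\sqrt a\,(x-x_0)\big)\,e,\qquad m(\mu)=a^{3/2},\quad x_0\in\R^3,\quad|e|=1 .
\end{equation}
The behaviour of $m$ at the ends of $(0,1/2)$ is described in \cite{BLR}, and $m$ is computed numerically in \cite{BLKR}. The system has other solutions as well: Le Treust and Rota Nodari \cite{LTR} constructed radial ones with any number of nodes. To our knowledge the bounds on $a_0$ have not been improved, and it was not known whether a solution with nodes or with non-constant spin can exist for smaller $a$ than the states \eqref{sym}.

Our first result concerns the minimization problem.

\begin{thm}\label{thm1}
The infimum $I$ is attained if and only if $a\ge a_0$, and the minimizers are of the form \eqref{sym}. Moreover,
\begin{equation}\label{formula}
a_0=\min_{0<\mu<1/2}\Big(\frac{2}{3\mu}\int_{\R^3}|\nabla\Theta_\mu|^2\Big)^{2/3}\qquad\text{and}\qquad 32<a_0<34.05 .
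\end{equation}
\end{thm}

The second and main result extends the existence of least energy solutions below $a_0$, to the largest possible range.

\begin{thm}\label{thm2}
Let $a_*=\min_{0<\mu<1/2}m(\mu)^{2/3}$. Then $25<a_*\le32$, and the following hold.
\begin{enumerate}
\item If $a\le34.3$, every bound state is of the form \eqref{sym}.
\item A bound state exists if and only if $a\ge a_*$.
\item For every $a\ge a_*$ there is a bound state of least energy among all bound states, and every such state is of the form \eqref{sym}. Its energy is positive if $a<a_0$, and equals $I$ if $a\ge a_0$.
\end{enumerate}
\end{thm}

\begin{rem}
The two ranges $a\ge a_0$ and $a\ge a_*$ are optimal, and both thresholds are expressed exactly in terms of $\Theta_\mu$. We have no closed form for them, and the explicit bounds, including $34.3$, are not optimal. Bound states belong to $X$ by definition. The conjecture of \cite{ER13} that every solution of \eqref{system} satisfies $|\varphi|\le1$ is not settled here.
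\end{rem}

\begin{rem}
In \cite[Theorem 1]{LR}, the scalar version of the result of \cite{ER13} is quoted with the threshold on the side of non-existence. In dimension three the threshold is attained. Attainment at the threshold and local minimizers below it are known for semilinear equations such as the cubic--quintic one \cite{KOPV,JL}.
\end{rem}

The proofs rest on an identity which separates the modulus of $\varphi$ from its direction in the kinetic energy. It reduces \eqref{defI} to a scalar problem, as conjectured in \cite{LR}. We bound that problem from below by the mass transportation method of \cite{CNV,AGK}. The main difficulty is to treat bound states which are not minimizers, since \eqref{system} has no nodal theory. We attach to each solution a \emph{scalar} Schr\"odinger operator, which has two non-positive eigenvalues unless the direction of $\varphi$ is constant. The second eigenfunction has two nodal parts, and this forces the solution to have a large mass. This last step is in the spirit of the energy doubling of nodal solutions \cite{Weth}, and uses the one-eigenvalue bound of Keller and Lieb--Thirring \cite{LT}.

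Sections \ref{sec1} and \ref{sec2} contain the proofs of the two theorems. The Appendix verifies the elementary inequalities that they use.

\section{Proof of Theorem \ref{thm1}}\label{sec1}

We write $D=\bm\sigma\cdot\nabla$, and $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product of $\C^2$. Given $\varphi$, we set
\[
u=|\varphi|=\sin\theta,\qquad\rho=u^2,\qquad t=\tan\theta,\qquad\Omega=\{\varphi\neq0\},\qquad n=\varphi/u\ \text{ on }\Omega,
\]
with $0\le\theta\le\pi/2$. Where $\rho<1$, let
\[
A=2\int_0^\theta\tan s\,ds=-\log(1-\rho),\qquad B=2\int_0^\theta\tan^3s\,ds=t^2-A .
\]
By convexity of the tangent,
\begin{equation}\label{AB}
\rho\le A\le\theta t,\qquad0\le B\le\theta t^3\le t^4 .
\end{equation}
On $\Omega$ we also define
\[
G=A|\nabla n|^2+B|Dn|^2,\qquad N=\big(\langle\sigma_jn,Dn\rangle\big)_{j=1,2,3}.
\]
Since $\langle\sigma_in,\sigma_jn\rangle=\delta_{ij}$, we have $|N|\le|Dn|$.

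\begin{lem}\label{polar}
If $\varphi\in H^1$ is smooth and $\sup|\varphi|<1$, then
\begin{equation}\label{ident}
\frac{|D\varphi|^2}{1-\rho}=|\nabla\theta|^2+G+\dv(AN)\ \text{ in }\Omega,\qquad
\int_{\R^3}\frac{|D\varphi|^2}{1-\rho}=\int_\Omega\big(|\nabla\theta|^2+G\big).
\end{equation}
For every $\varphi\in X$ we have $\theta\in H^1$ and
\begin{equation}\label{dia}
\int_{\R^3}\frac{|D\varphi|^2}{(1-\rho)_+}\ge\int_{\R^3}|\nabla\theta|^2+\int_{\R^3}\big(|\nabla\varphi|^2-|\nabla u|^2\big).
\end{equation}
\end{lem}

\begin{proof}
From $D\varphi=(\bm\sigma\cdot\nabla u)n+uDn$ we get $|D\varphi|^2=|\nabla u|^2+\rho|Dn|^2+\nabla\rho\cdot N$, hence
\[
\frac{|D\varphi|^2}{1-\rho}=|\nabla\theta|^2+t^2|Dn|^2+\nabla A\cdot N .
\]
As $D^2=\Delta$ and $|n|=1$, we have $\dv N=|Dn|^2+\langle n,\Delta n\rangle=|Dn|^2-|\nabla n|^2$. This gives the first identity. The field
\[
AN=\frac A\rho\Big(\langle\bm\sigma\varphi,D\varphi\rangle-\frac12\nabla\rho\Big)
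\]
extends to a smooth integrable field on $\R^3$ which vanishes outside $\Omega$. Its divergence and $\nabla\varphi$ vanish a.e.\ outside $\Omega$. So the divergence is integrable, its integral is zero, and the second identity follows.

Since $G\ge\rho|\nabla n|^2=|\nabla\varphi|^2-|\nabla u|^2$, such functions satisfy
\begin{equation}\label{dia2}
\int_{\R^3}\frac{|D\varphi|^2}{(1-\rho)_+}\ge\int_{\R^3}\Big(|\nabla\varphi|^2+\big|\nabla\sqrt{1-\rho}\,\big|^2\Big).
\end{equation}
Let now $\varphi\in X$ and $0<\tau<1$. Approximate $\tau\varphi$ in $H^1$ and a.e.\ by functions in $C_c^\infty$ bounded by $\tau$. The left side of \eqref{dia2} converges and the right side is lower semicontinuous, so \eqref{dia2} holds for $\tau\varphi$. Letting $\tau\to1$, we obtain it for $\varphi$. Thus $\sin\theta$ and $\cos\theta$ have square integrable gradients, $\theta\in H^1$, and \eqref{dia2} is \eqref{dia}.
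\end{proof}

On $\mathcal A=\{\theta\in H^1(\R^3)\,;\ 0\le\theta\le\pi/2,\ \theta\not\equiv0\}$ we consider
\[
K=\int_{\R^3}|\nabla\theta|^2,\qquad M=\int_{\R^3}\rho,\qquad P=\int_{\R^3}\rho^2\le M,\qquad E_a=K-\frac a2P .
\]
Since $\mathcal E(\sin\theta\,e)=E_a(\theta)$, Lemma \ref{polar} shows that $I$ is the infimum of $E_a$ under the constraint $M=1$. The quotient below is invariant under dilations, and $I<0$ exactly when $a$ exceeds its infimum. Therefore
\begin{equation}\label{quot}
a_0=\inf_{\mathcal A}\frac{2KM^{2/3}}{P}.
\end{equation}

All our lower bounds come from the next lemma. Its proof is the radial form of the argument of \cite{CNV}. For suitable powers it gives the sharp inequalities of Del Pino and Dolbeault \cite{DD}.

\begin{lem}\label{transport}
Let $\zeta\in H^1(\R^3)$ be non-zero, with values in $[0,L]$. Let $\Phi\in C^1([0,L])$ and $\beta\in C([0,L])$ vanish at $0$, be positive elsewhere, and satisfy $|\Phi'|\le\beta$. For $k>3$ and $\gamma=3/(k-3)$, set
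\[
\Sigma=\int_{\R^3}\beta(\zeta)^2,\qquad\Pi=\int_{\{\zeta>0\}}\beta(\zeta)^2\Big(\frac{\beta(\zeta)^{4/3}}{\Phi(\zeta)}\Big)^{\gamma}.
\]
If $\Sigma<\infty$, then
\[
\|\nabla\zeta\|_2^6\;\Pi^{2k-6}\ge C_k\,\Sigma^{2k-5},\qquad C_k=27\,V_k^2\,\frac{(2k-2)^{2k}}{(2k-5)^{2k-3}},
\]
where $V_k=\int_{\R^3}(1+|y|^2)^{-k}dy=\pi^{3/2}\,\Gamma(k-\frac32)/\Gamma(k)$.
\end{lem}

\begin{proof}
By symmetric rearrangement we may assume that $\zeta$ is radial and non-increasing. It is then positive exactly on a ball $B_R$, with $R\le\infty$. The density $h(y)=\Sigma V_k^{-1}(1+|y|^2)^{-k}$ has integral $\Sigma$, and
\[
\int_{\R^3}|y|^2h=\frac{3\Sigma}{2k-5},\qquad\int_{\R^3}h^{1-1/k}=\frac{2k-2}{2k-5}\,V_k^{1/k}\,\Sigma^{1-1/k}.
\]
For $0<r<R$, define $y(r)$ by $\int_{B_{y(r)}}h=\int_{B_r}\beta^2$, so that $h(y)y^2y'=\beta^2r^2$. The arithmetic--geometric mean inequality gives
\[
r^{-2}(r^2y)'=y'+2y/r\ge3\beta^{2/3}h(y)^{-1/3}.
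\]
We multiply by $\Phi(\zeta(r))\le\int_r^R\beta|\zeta'|$, integrate over $B_R$, and use the Tonelli theorem and the Cauchy--Schwarz inequality:
\[
Z:=\int_{B_R}\Phi\,\beta^{2/3}h(y)^{-1/3}\,dx\le\frac13\int_{B_R}\beta\,|\nabla\zeta|\,y\,dx\le\frac13\|\nabla\zeta\|_2\Big(\frac{3\Sigma}{2k-5}\Big)^{1/2}.
\]
By H\"older's inequality,
\[
\int_{\R^3}h^{1-1/k}=\int_{B_R}\beta^2h(y)^{-1/k}\,dx\le Z^{3/k}\,\Pi^{1-3/k}.
\]
It remains to raise this to the power $2k$.
\end{proof}

We need the values
\[
C_{7/2}=37500\,\pi^2,\qquad C_4=2916\,\pi^4,\qquad C_5=\frac{27\cdot2^{18}\,\pi^4}{5^5},\qquad C_6=\frac{27\cdot5^{12}\,\pi^4}{4\cdot7^7}.
\]
The choices $(k,\beta,\Phi)=(\frac72,\zeta^2,\frac13\zeta^3)$ and $(4,\zeta^{5/3},\frac38\zeta^{8/3})$ give, for bounded non-negative $\zeta\in H^1$,
\begin{equation}\label{GN}
\|\nabla\zeta\|_2^6\int\zeta^2\ge507\Big(\int\zeta^4\Big)^2,\qquad
\|\nabla\zeta\|_2^6\Big(\int\zeta^2\Big)^2\ge789\Big(\int\zeta^{10/3}\Big)^3 .
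\end{equation}
Applying the first inequality to $u$, we get
\begin{equation}\label{GNu}
K^3M\ge507P^2\qquad\text{on }\mathcal A .
\end{equation}

\begin{lem}\label{bounds}
We have $32<a_0<34.05$. Moreover, there is $\theta\in\mathcal A$ with $M=1$, $P>0.28$ and $E_{32}(\theta)<0.291$.
\end{lem}

\begin{proof}
For the upper bound we use the profile of the one-dimensional soliton \cite{KR},
\[
\rho(x)=\frac{\cosh s-1}{\cosh|x|+\cosh s},\qquad s=\log15,\qquad T:=\tanh\frac s2=\frac78 .
\]
It satisfies $|\nabla\theta|^2=\frac14(\rho-\rho^2/T^2)$. The classical formula
\[
\int_0^\infty\frac{r^2\,dr}{\cosh r+\cosh s}=\frac{s(s^2+\pi^2)}{3\sinh s}
\]
and its derivative in $s$ give
\[
M=\frac{4\pi}3\,Ts(s^2+\pi^2),\qquad\frac PM=T\Big(\coth s-\frac1s-\frac{2s}{s^2+\pi^2}\Big),\qquad K=\frac14\Big(M-\frac P{T^2}\Big).
\]
After the dilation which makes $M=1$, we find $P=0.28422\ldots$ and $K=4.8380\ldots$ Hence $2K/P<34.05$ and $K-16P<0.291$.

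For the lower bound, let $\theta\in\mathcal A$ with $M=1$, and put $\Lambda=1-0.81u^2$. We apply Lemma \ref{transport} to $\zeta=\theta$, with
\begin{equation}\label{choice}
\beta=u^\alpha,\qquad\Phi=\frac{u^{\alpha+1}}{\alpha+1}\,\Lambda^{-1/3},\qquad(k,\alpha)=\Big(5,\frac53\Big)\ \text{ or }\ \Big(6,\frac32\Big).
\end{equation}
The condition $|d\Phi/d\theta|\le\beta$ is checked in Appendix \ref{A1}. In both cases $\Pi=(\alpha+1)^\gamma\int u^{\alpha+1}\Lambda^{\gamma/3}$. Let $\ell=2k-6$ and $c_1,c_2>0$. Bounding $\Pi$ from below by the lemma and maximizing over $\Sigma$, we obtain
\[
\int_{\R^3}\big(c_1u^{2\alpha}-c_2u^{\alpha+1}\Lambda^{\gamma/3}\big)\le\frac{\ell^\ell(\alpha+1)^6\,c_1^{\ell+1}}{(\ell+1)^{\ell+1}\,C_k\,c_2^\ell}\,K^3=\frac{4K^3}{27d^2},
\]
where
\[
d=\frac{27\pi^2}8\,\frac{c_2^2}{c_1^{5/2}}\quad\text{if }k=5,\qquad d=\frac{125\pi^2}{27}\,\frac{c_2^3}{c_1^{7/2}}\quad\text{if }k=6 .
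\]
Suppose that
\begin{equation}\label{point1}
\tfrac12u^4-\mu u^2\le c_1u^{2\alpha}-c_2u^{\alpha+1}\Lambda^{\gamma/3}\qquad\text{for all }u\in[0,1].
\end{equation}
Then $\frac12P-\mu\le4K^3/(27d^2)$, that is,
\begin{equation}\label{cube}
\Big(\frac{2K}P\Big)^3\ge27d^2\,\frac{P-2\mu}{P^3}.
\end{equation}
We prove in Appendix \ref{A1} that \eqref{point1} holds for the following parameters.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{case}&\text{range of }P&k&\mu&c_1&c_2&d\\\hline
\text{(i)}&P\le0.21&5&P/3&0.625&(1.68\mu)^{1/2}&>181.2\,\mu\\
\text{(ii)}&0.21\le P\le0.255&6&0.0765&0.69&0.438&>14.06\\
\text{(iii)}&P\ge0.255&6&P/3&0.71&(1.2\mu)^{1/3}&>181.8\,\mu
\end{array}
\]
In cases (i) and (iii), the right side of \eqref{cube} equals $(d/\mu)^2>32800$. In case (ii), the function $(P-0.153)/P^3$ first increases and then decreases, and it exceeds $6.15$ at both endpoints. The right side of \eqref{cube} is thus again larger than $32800$. Since $32^3=32768$, \eqref{quot} gives $a_0>32$.
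\end{proof}

Next we record two identities. Let $\theta\in\mathcal A$ solve \eqref{scalar} for some $\mu\in\R$. Then $\theta$ is smooth and tends to $0$ at infinity, and $0<\theta<\pi/2$ by the strong maximum principle. The Pohozaev identity and multiplication by $\tan\theta$ give
\begin{equation}\label{poh}
K=\frac32P-3\mu M,\qquad\int_{\R^3}\frac{|\nabla\theta|^2}{1-\rho}=P-\mu M .
\end{equation}
Since $0<K\le P-\mu M$, it follows that $P/4\le\mu M<P/2$. Hence $0<\mu<1/2$, and $\theta$ is a translate of $\Theta_\mu$.

\begin{lem}\label{local}
Let $p>0$ be such that $\mathcal A_p=\{\theta\in\mathcal A\,;\ M\le1,\ P\ge p\}$ is not empty. Then $E_a$ attains its minimum on $\mathcal A_p$. If a minimizer $\theta$ satisfies $P>p$, then $M=1$ and $\sin\theta\,e$ is of the form \eqref{sym} for any unit vector $e$.
\end{lem}

\begin{proof}
Take a minimizing sequence of radial non-increasing functions. It is bounded in $H^1$, because $P\le1$ and $\theta\le\frac\pi2\sin\theta$. By \cite{Strauss}, a subsequence converges in $L^4$. So $P$ converges, while $K$ and $M$ are lower semicontinuous, and the limit is a minimizer.

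Let $\theta$ be a minimizer with $P>p$. If $M<1$, then $\theta(\cdot/\lambda)\in\mathcal A_p$ for $\lambda$ close to $1$. Its energy $\lambda K-\frac a2\lambda^3P$ is strictly concave in $\lambda$, which contradicts minimality. Thus $M=1$. The map $\theta\mapsto\operatorname{dist}(\theta,\pi\mathbb Z)$ preserves $K$, $M$ and $P$, so $\theta$ is a local minimizer in $H^1$ under the sole constraint $M=1$. Since $\sin2\theta\not\equiv0$, the multiplier rule shows that $\theta(\cdot/\sqrt a)$ solves \eqref{scalar} for some $\mu$. We conclude by the observation above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
One always has $I\le0$ \cite[Lemma 2.3]{ER13}. If $a<a_0$, then $\mathcal E>0$ on normalized functions by \eqref{dia} and \eqref{quot}, so there is no minimizer.

Let $a\ge a_0$. By \eqref{GNu}, there is $p>0$ such that $2K/P>a+1$ whenever $M\le1$ and $P\le p$. A minimizing sequence for \eqref{quot}, normalized by $M=1$, therefore lies in $\mathcal A_p$ from some index on. Hence $\min_{\mathcal A_p}E_a\le0$, and a minimizer has $P>p$. By Lemma \ref{local} it has $M=1$. It realizes $I$, because the normalized functions outside $\mathcal A_p$ have positive energy.

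Let $\varphi$ be any minimizer of $I$. By \eqref{dia}, $E_a(\theta)=I$ and $|\nabla\varphi|=|\nabla u|$ a.e. Lemma \ref{local} applies to $\theta$, so $u$ is continuous and positive. Then $\rho|\nabla n|^2=0$ shows that $n$ is constant, and $\varphi$ is of the form \eqref{sym}.

It remains to prove the formula in \eqref{formula}. For $\Theta_\mu$, \eqref{poh} and the arithmetic--geometric mean inequality give
\[
P=\tfrac23K+2\mu M\ge2K^{1/3}\big(\tfrac32\mu M\big)^{2/3}.
\]
So $a_0\le(2K/(3\mu))^{2/3}$ by \eqref{quot}. If $\Theta_\mu$ corresponds to a minimizer for $a=a_0$, then $K=P/2$ and $M=a_0^{3/2}$. By \eqref{poh}, $K=\frac32\mu M$, and equality holds.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec2}

The dilation $x\mapsto x/\sqrt a$ and the substitution $\chi=i\sqrt a\,\eta$ turn a bound state into a solution $(\varphi,\eta)\in H^1\times H^1$ of
\begin{equation}\label{resc}
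D\varphi=(1-\rho)\eta,\qquad D\eta=(|\eta|^2-\rho+\mu)\varphi,\qquad|\varphi|\le1,
\end{equation}
with $\mu=b/a$ and $M=\int\rho=a^{3/2}$. In the next three lemmas, $(\varphi,\eta)$ is any solution of \eqref{resc} in $H^1\times H^1$ with $\varphi\not\equiv0$. We keep the notation of Section \ref{sec1} and set
\[
f=\sin\theta\cos\theta\,(\rho-\mu),\qquad\nu=t|\nabla n|^2+t^3|Dn|^2 .
\]

\begin{lem}\label{equations}
The function $\varphi$ is smooth, tends to $0$ at infinity, and $\sup|\varphi|<1$. For every $h\in C^1(\Omega)$ with $|h|\le Cu$ and $|\nabla h|\le C|\nabla\varphi|$,
\begin{equation}\label{eqtheta}
\int_\Omega\big(\nabla\theta\cdot\nabla h+\nu h\big)=\int_\Omega fh .
\end{equation}
For every $e\in\C^2$, with $n_e=\langle n,e\rangle$,
\begin{equation}\label{eqn}
\int_\Omega\big(G\,n_e+B\,\nabla n_e\cdot N\big)=0 .
\end{equation}
Finally, $0<\mu<1/2$ and
\begin{equation}\label{virial}
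\int_{\R^3}\big((3-2\mu)\rho^2+2\rho^3-12\mu\rho\big)\le0 .
\end{equation}
\end{lem}

\begin{proof}
Since $\eta\in L^2\cap L^6$, the equations and the $L^q$ estimates for $D$ give $\varphi\in W^{1,6}$ and $\eta\in W^{1,3}$. Hence $\varphi$ tends to $0$ at infinity, $\eta\in L^q$ for all $2\le q<\infty$, and a bootstrap gives smoothness. Put $w=1-\rho\ge0$ and $V=|\eta|^2-\rho+\mu$. From $\Delta\varphi=D(w\eta)$ we obtain
\[
-\tfrac12\Delta w-\langle\varphi,\bm\sigma\eta\rangle\cdot\nabla w-\rho Vw=|\nabla\varphi|^2\ge0 .
\]
The strong maximum principle gives $w>0$, so $\sup|\varphi|<1$.

Consequently $\varphi$ solves the Euler--Lagrange equation of $|D\varphi|^2/(1-\rho)-\frac12\rho^2+\mu\rho$. By \eqref{ident}, this Lagrangian differs on $\Omega$ by a divergence from $|\nabla\theta|^2+G-\frac12\rho^2+\mu\rho$. Varying $\theta$, and using $dA/d\theta=2t$ and $dB/d\theta=2t^3$, we obtain \eqref{eqtheta} for $h\in C_c^1(\Omega)$. Varying $n$, we obtain
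\begin{equation}\label{varn}
\int_\Omega\big(A\langle\nabla n,\nabla\xi\rangle+B\langle Dn,D\xi\rangle\big)=0
\end{equation}
for all $\xi\in C_c^1(\Omega,\C^2)$ with $\langle\xi,n\rangle=0$.

We now multiply $h$, and $\xi=e-n_en$, by $\kappa(u/\varepsilon)$, where $\kappa$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The products have compact support in $\Omega$. We have $A+B\le C\rho$ and $|\nabla u|^2+\rho|\nabla n|^2=|\nabla\varphi|^2$. So the terms containing $\kappa'$ are bounded by $C\int_{\{0<u<2\varepsilon\}}|\nabla\varphi|^2$, which tends to $0$ with $\varepsilon$. The other terms converge by dominated convergence. This proves \eqref{eqtheta}, and also \eqref{varn} for $\xi=e-n_en$. For this $\xi$,
\[
\langle\nabla n,\nabla\xi\rangle=-n_e|\nabla n|^2,\qquad\langle Dn,D\xi\rangle=-n_e|Dn|^2-\nabla n_e\cdot N,
\]
which gives \eqref{eqn}.

The equations in \eqref{resc} derive from the Lagrangian $2\langle D\varphi,\eta\rangle-(1-\rho)|\eta|^2-\frac12\rho^2+\mu\rho$, and $|\nabla\varphi||\eta|$, $|\eta|^2$ and $\rho$ are integrable. The inner variations generated by $(1-\kappa(|x|/R))\,x$ give, as $R\to\infty$, the Pohozaev identity
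\[
\int_{\R^3}\frac{|D\varphi|^2}{1-\rho}=\frac32P-3\mu M .
\]
In particular $\mu<1/2$. Take $h=t(1-\rho/3)$ in \eqref{eqtheta}. Then
\[
\frac{dh}{d\theta}=1+\frac{2\rho^2}{3(1-\rho)}\ge1,
\]
so $h\ge\theta$, and $\nu h\ge G$ by \eqref{AB}. With \eqref{ident} we get
\[
\frac32P-3\mu M=\int_\Omega\big(|\nabla\theta|^2+G\big)\le\int_\Omega fh=\int_{\R^3}\rho\Big(1-\frac\rho3\Big)(\rho-\mu).
\]
This is \eqref{virial}. It implies $\mu(12M+2P)\ge3P$, hence $\mu>0$.
\end{proof}

We associate with $\varphi$ the scalar operator
\[
H=-\Delta+\mu-W,\qquad W=\mu+(\rho-\mu)\frac\rho A,
\]
where $\rho/A=1$ at $\rho=0$. Since $0<\rho/A\le1$, the potential $W$ is non-negative. It is bounded and tends to $0$ at infinity, so the essential spectrum of $H$ is $[\mu,\infty)$.

\begin{lem}\label{second}
If $n$ is not constant on $\Omega$, then $H$ has at least two eigenvalues in $(-\infty,0]$.
\end{lem}

\begin{proof}
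For $e\in\C^2$, let $\psi_e=\sqrt{A/\rho}\,(\varphi-ue)\in H^1(\R^3,\C^2)$. It equals $\sqrt A\,(n-e)$ on $\Omega$ and vanishes elsewhere. We claim that
\begin{equation}\label{neg}
\int_{\R^3}\big(|\nabla\psi_e|^2+(\mu-W)|\psi_e|^2\big)\le0\qquad\text{for all }e\in\C^2 .
\end{equation}
Put $\delta=|n-e|$. Since $t^2/A\le t^2/\rho=1+t^2$,
\[
|\nabla\psi_e|^2=A|\nabla n|^2+\frac{t^2}A|\nabla\theta|^2\delta^2+t\,\nabla\theta\cdot\nabla\delta^2\le A|\nabla n|^2+\nabla\theta\cdot\nabla(t\delta^2).
\]
Moreover $(W-\mu)|\psi_e|^2=ft\delta^2$. By \eqref{eqtheta} with $h=t\delta^2$, the left side of \eqref{neg} is therefore at most
\begin{equation}\label{rest}
\int_\Omega A|\nabla n|^2-\int_\Omega\big(t^2|\nabla n|^2+t^4|Dn|^2\big)\delta^2 .
\end{equation}
Next, $1\le1+|e|^2=\delta^2+2n_e$. Also $\partial_jn_e=\langle\partial_jn,e-n\rangle$, so that $|\nabla n_e|\le\delta|\nabla n|$. Using \eqref{eqn} and $|N|\le|Dn|$, we find
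\[
\int_\Omega G\le\int_\Omega\big(G\delta^2-2B\,\nabla n_e\cdot N\big)\le\int_\Omega\big(G\delta^2+B|\nabla n|^2\delta^2+B|Dn|^2\big).
\]
Subtracting $\int_\Omega B|Dn|^2$ gives
\[
\int_\Omega A|\nabla n|^2\le\int_\Omega\big((A+B)|\nabla n|^2+B|Dn|^2\big)\delta^2 .
\]
As $A+B=t^2$ and $B\le t^4$, the quantity \eqref{rest} is non-positive. This proves \eqref{neg}.

The choice $e=0$ shows that $H$ has a lowest eigenvalue, which is non-positive. Let $\zeta_1>0$ be a corresponding eigenfunction, and choose
\[
e=\int_\Omega\sqrt A\,n\,\zeta_1\Big/\int_\Omega\sqrt A\,\zeta_1 .
\]
The four real components of $\psi_e$ are then orthogonal to $\zeta_1$. They do not all vanish, because $n$ is not constant. By \eqref{neg}, the quadratic form of $H$ is non-positive on one of the non-zero components, and the min--max principle concludes the proof.
\end{proof}

The lemma also covers solutions with a fixed spin axis which change sign, since $n$ then takes two opposite values.

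\begin{lem}\label{gap}
If $n$ is not constant on $\Omega$, then $M>201$.
\end{lem}

\begin{proof}
A second eigenfunction of $H$ is bounded and changes sign. Let $\zeta$ be its positive or its negative part. By Lemma \ref{second},
\[
\|\nabla\zeta\|_2^2+\mu\|\zeta\|_2^2\le\int W\zeta^2 .
\]
We use the arithmetic--geometric mean inequality on the left, and H\"older's inequality and \eqref{GN} on the right:
\[
\Big(\frac53\|\nabla\zeta\|_2^2\Big)^{3/5}\Big(\frac52\mu\|\zeta\|_2^2\Big)^{2/5}\le\Big(\int_{\{\zeta>0\}}W^{5/2}\Big)^{2/5}\Big(\frac{\|\nabla\zeta\|_2^6\,\|\zeta\|_2^4}{789}\Big)^{1/5}.
\]
Thus $\int_{\{\zeta>0\}}W^{5/2}\ge\frac52(\frac53)^{3/2}\sqrt{789}\,\mu>151\mu$. The two parts live on disjoint sets, so
\[
\int_{\R^3}W^{5/2}>302\,\mu .
\]
We show in Appendix \ref{A2} that, for $0\le\rho<1$ and $0\le\mu\le1/2$,
\begin{equation}\label{point2}
W^{5/2}\le\tfrac32\mu\rho+c\,\big((3-2\mu)\rho^2+2\rho^3-12\mu\rho\big),
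\end{equation}
with $c=0.105$ if $\mu\le1/6$, and $c=0$ if $\mu\ge1/6$. Integrating and using \eqref{virial}, we get $302\mu<\frac32\mu M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $a\le34.3$, then $M=a^{3/2}<201$. By Lemma \ref{gap}, $\varphi=ue$ for a constant unit vector $e$. Then $u=\langle\varphi,e\rangle$ is smooth and $\theta\in\mathcal A$ solves \eqref{scalar}. As noted after \eqref{poh}, $\theta$ is a translate of $\Theta_\mu$. This proves (1).

Next we check that $m$ is continuous and tends to $+\infty$ at both ends of $(0,1/2)$; see also \cite{BLR}. Replace the right side of \eqref{scalar} by $-\mu\theta$ for $\theta<0$. By non-degeneracy, the implicit function theorem in radial $H^2$ gives a continuous local curve of solutions through each $\Theta_\mu$. These solutions are non-negative by the maximum principle, and stay below $\pi/2$. So they are the functions $\Theta_\mu$, and $m$ is continuous. By \eqref{poh}, $K\le P\le4\mu M$ and $K\le(\frac32-3\mu)P$. With \eqref{GNu} and \eqref{quot}, this yields
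\[
4\mu\,m(\mu)^2\ge507,\qquad(3-6\mu)\,m(\mu)^{2/3}\ge a_0 .
\]
Hence $a_*$ is well defined, and states of the form \eqref{sym} exist if and only if $a\ge a_*$.

To see that $a_*\le32$, take $a=32$ and $p=1/27$ in Lemma \ref{local}. If $M\le1$ and $P=p$, then \eqref{GNu} gives
\[
E_{32}\ge\frac{507^{1/3}}9-\frac{16}{27}>0.293 .
\]
By Lemma \ref{bounds}, the minimum of $E_{32}$ on $\mathcal A_p$ is less than $0.291$. A minimizer therefore has $P>p$, and it provides a state of the form \eqref{sym}.

Since $a_*\le32<34.3$, (2) follows from (1). If $a\ge a_0$, (3) follows from Theorem \ref{thm1}. If $a_*\le a<a_0$, then $a<34.3$, and by (1) all bound states are of the form \eqref{sym}. The corresponding values of $\mu$ form a non-empty compact set, on which the energy is continuous. So the least energy is attained, and it is positive because $a<a_0$.

It remains to prove that $a_*>25$. For $\theta=\Theta_\mu$, we eliminate $\mu$ in \eqref{poh} and obtain
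\[
\frac32P=\int_{\R^3}|\nabla g(u)|^2,\qquad g(0)=0,\qquad g'(u)=\frac{\sqrt{2+\rho}}{1-\rho}\ge\sqrt2\,\Big(1+\frac54\rho+\frac65\rho^2\Big).
\]
Set $\Psi=\frac12\int_0^uv^{1/3}g'(v)\,dv$. We apply Lemma \ref{transport} with $k=4$, $\zeta=g(u)$, $\Phi=\Psi^2$ and $\beta=d\Phi/d\zeta=u^{1/3}\Psi$. Then $\Pi=M$. Since $1+\frac12\rho+\frac3{10}\rho^2\ge0.98+0.65\rho\ge1.43\rho^{1/6}$, we have
\[
\beta^2\ge\frac9{32}\,\rho^{5/3}\Big(1+\frac12\rho+\frac3{10}\rho^2\Big)^2\ge0.575\,\rho^2 .
\]
Therefore $\frac32PM^{2/3}\ge0.575\,C_4^{1/3}P$. As $C_4^{1/3}>65.7$, we conclude that $m(\mu)^{2/3}>25.1$ for all $\mu$.
\end{proof}

\appendix
\section{}

\subsection{}\label{A1}
We first check that \eqref{choice} satisfies $|d\Phi/d\theta|\le u^\alpha$. We have
\[
0\le\frac{d\Phi}{d\theta}=u^\alpha(1-\rho)^{1/2}\Lambda^{-4/3}\Big(1-0.81\,\frac{3\alpha+1}{3\alpha+3}\,\rho\Big).
\]
For $\alpha\ge3/2$ it is enough to prove that $(1-\rho)^3(1-0.594\rho)^6\le(1-0.81\rho)^8$. The logarithm of the quotient of the two sides is $-\sum_{j\ge1}e_j\rho^j/j$, with $e_j=3+6(0.594)^j-8(0.81)^j$. Now $e_1=0.084$, $e_2>-0.132$, $e_3>0.005$, $e_4>0.3$, and $e_j\ge3-8(0.81)^5>0$ for $j\ge5$. Since $e_1+e_2/2>0$, the claim follows.

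We now prove \eqref{point1}, after dividing it by $u^2$. We reduce it to the positivity of five polynomials:
\begin{align*}
Q_1&=0.07-0.34484v+0.625v^2-0.5v^3+0.15431v^4&&\text{on }[0.41,1],\\
Q_2&=0.0765-0.438v+0.69v^2-0.5v^4+0.11826v^5&&\text{on }[0,0.75],\\
Q_3&=-0.033345+0.1863v^2-0.08403v^3-0.135v^4+0.06806v^7&&\text{on }[0.75,1],\\
Q_4&=0.085-0.4673v+0.71v^2-0.5v^4+0.1261v^5&&\text{on }[0,0.55],\\
Q_5&=-0.17778+0.5041v-0.71v^3+0.144v^4+0.25v^5&&\text{on }[0.55,1].
\end{align*}

\emph{Case} (i). Here $\mu\le0.07$. With $v=u^{2/3}$ and $z=0.625v^2-\frac12v^3$, we must show that $\mu+z\ge\sqrt{1.68\mu}\;v\,\Lambda^{1/2}$. If $v\le0.41$, then $(\mu+z)^2\ge4\mu z\ge1.68\mu v^2$. If $v\ge0.41$, then $z\ge0.07$. So $(\mu+z)/\sqrt\mu$ is decreasing in $\mu$, and it suffices to take $\mu=0.07$. Since $\Lambda^{1/2}\le(\Lambda+0.81)/1.8$, the difference of the two sides is at least $Q_1$.

\emph{Case} (ii). With $v=u^{1/2}$ and $z=0.69v^2-\frac12v^4$, we must show that $0.0765+z\ge0.438\,v\,\Lambda^{1/3}$. For $v\le0.75$ we use $\Lambda^{1/3}\le1-0.27v^4$, and the difference is at least $Q_2$. For $v\ge0.75$ we cube both sides and use $y^3\ge0.27y-0.054$ with $y=0.0765+z$. The difference of the cubes is at least $Q_3$.

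\emph{Case} (iii). Here $\mu\ge0.085$. With $v=u^{1/2}$ and $z=0.71v^2-\frac12v^4$, we must show that $\mu+z\ge(1.2\mu)^{1/3}v\,\Lambda^{1/3}$. If $v\le0.55$, then $z\le0.17$. So $(\mu+z)/\mu^{1/3}$ is increasing in $\mu$, and it suffices to take $\mu=0.085$. Using $\Lambda^{1/3}\le1-0.27v^4$ again, the difference is at least $Q_4$. If $v\ge0.55$, we use $(\mu+z)^3\ge\frac{27}4\mu z^2$. It is then enough that $v(0.71-\frac12v^2)^2-\frac8{45}\Lambda\ge0$, and this expression is at least $Q_5$.

Finally, write $Q_i(v_0+x)=q_0+q_1x+x^2S(x)$. The coefficients, rounded to the last digit shown, are as follows.
\[
\begin{array}{c|c|r|r|l}
&v_0&10^5q_0&10^4q_1&S(x)\\\hline
Q_1&0.61&8.5&-3.9&0.0545-0.1235x+0.1543x^2\\
Q_2&0.40&11.1&11.4&0.2857-0.6108x-0.2635x^2+0.1183x^3\\
Q_3&0.93&16.0&23.7&0.2456+1.1957x+1.7811x^2+1.2362x^3\\
&&&&\qquad+\,0.4431x^4+0.0681x^5\\
Q_4&0.42&6.8&5.4&0.2742-0.6176x-0.2352x^2+0.1261x^3\\
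Q_5&0.88&27.2&-32.2&0.4984+1.7329x+1.2440x^2+0.2500x^3
\end{array}
\]
On each of the five intervals, $S>1/40$. For $Q_1$, the minimum of $S$ over $\R$ exceeds $0.029$. For $Q_2$, $Q_4$ and $Q_5$, the function $S$ is monotone on the interval and exceeds $0.04$ at the endpoints. For $Q_3$, we have $S\ge0.245+1.196x>0.029$. Hence $Q_i\ge q_0-10q_1^2$, which is positive in every row.

\subsection{}\label{A2}
We prove \eqref{point2}. Expanding $\rho/A=\int_0^1(1-\rho)^s\,ds$ by the binomial series, we get $\rho/A=1-\rho\lambda(\rho)$, where $\lambda=\frac12+\frac\rho{12}+\cdots$ has positive coefficients with sum $1$. Therefore
\[
W=\rho\big(1-(\rho-\mu)\lambda\big),\qquad\frac12+\frac\rho{12}\le\lambda\le\frac12+\frac\rho2 .
\]
For fixed $\rho$ and $c$, the left side of \eqref{point2} is convex in $\mu$ and the right side is affine. It is thus enough to check the endpoints of $[0,\frac16]$ and $[\frac16,\frac12]$.

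Let $\mu=0$. Then $W\le\rho(1-\rho/2)$. The function $\rho^{1/2}(1-\rho/2)^{5/2}/(3+2\rho)$ is maximal at $\rho=1/4$, where it equals $\frac17(\frac78)^{5/2}<0.105$. This gives \eqref{point2}.

Let $\mu=1/6$. If $\rho\le1/6$, then $W/\rho\le1+\frac7{12}(\frac16-\rho)$. If $\rho\ge1/6$, then
\[
\frac W\rho\le\frac{13}{12}-\frac{35}{72}\rho-\frac{\rho^2}{12}\le\frac{53}{48}-\frac{41}{72}\rho .
\]
In both cases $W\le\rho\,(1.105-0.57\rho)$. The function $\rho^j(1.105-0.57\rho)^{5/2}$ is maximal at $\rho=\frac{2j}{2j+5}\cdot\frac{1.105}{0.57}$. Taking $j=\frac12$ and $j=\frac32$, we find
\[
W^{5/2}\le0.4626\,\rho^2,\qquad W^{5/2}\le0.246\,\rho .
\]
The second bound gives \eqref{point2} with $c=0$. The first gives it with $c=0.105$, because the right side is then $0.04\rho+0.28\rho^2+0.21\rho^3\ge0.463\rho^2$.

Let $\mu=1/2$. If $\rho\le1/2$, then $W\le\min(\frac12,\frac32\rho)$. If $\rho\ge1/2$, then $W\le\rho(\frac54-\frac\rho2)\le\min(\frac34,\rho)$. In both cases $W^{5/2}\le\frac34\rho$, which is \eqref{point2} with $c=0$.

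\end{document}
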